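# No cycle of length at least five admits uniform mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmadi, Belk, Tamon and Wendler conjectured in 2003 that $C_3$ and $C_4$ are the only cycles on which the continuous-time quantum walk is ever exactly uniform. This was known for even lengths, prime lengths, and lengths 9 and 15. We prove the conjecture. Evaluating twisted resolvents on quotients of $C_n$ in two ways, we show that for odd $n$ the eigenvalues of a uniformly mixing transition matrix would generate a field of transcendence degree less than $\varphi(n)/4$. A theorem of Diaz shows that the degree is at least $\varphi(n)/4$.

## 1. Introduction

Let $A$ be the adjacency matrix of a graph on $n$ vertices, and let $U(t)=e^{itA}$. The graph admits *uniform mixing* if, for some real $t$, every entry of $U(t)$ has modulus $n^{-1/2}$. The cycles $C_3$ and $C_4$ do, and Ahmadi, Belk, Tamon and Wendler [2] conjectured that no other cycle does.

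**Previous results.** Carlson et al. [5] excluded $C_5$, and Adamczak et al. [1] excluded certain even cycles. Godsil, Mullin and Roy [8] excluded all even $n\ge6$ and all primes $n\ge5$. In July 2026, Cao and Zhu [4] excluded $C_9$ and $C_{15}$, and Gray, Patel and Young [9] independently excluded $C_9$. Both papers use Gröbner bases, and [9] identifies $C_{21}$ as the first open case.

We settle all remaining cases, namely all odd composite $n\ge21$.

**Theorem 1.** *The cycle $C_n$ admits uniform mixing only for $n=3$ and $n=4$.*

The main step is an algebraic theorem. Put
$$\zeta=e^{2\pi i/n},\qquad \lambda_j=\zeta^j+\zeta^{-j},\qquad \hat f_k=\sum_{j\in\mathbb Z/n}f_j\zeta^{jk}.$$
The $\lambda_j$ are the eigenvalues of $C_n$. Let $\Lambda$ be the additive group they generate.

**Theorem 2.** *Let $n\ge3$ be odd, and let $\Phi:\Lambda\to\mathbb C^\times$ be a homomorphism. Put $x_j=\Phi(\lambda_j)$ and $y_j=1/x_j$. If*
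$$\hat x_k\,\hat y_k=n\qquad\text{for all }k\in\mathbb Z/n, \tag{1}$$
*then $\mathbb Q(x_0,\dots,x_{n-1})$ has transcendence degree less than $\varphi(n)/4$.*

**Method and credit.** For prime $n$, the proof in [8] combines the Gelfond–Schneider theorem with Haagerup's theorem [10] that there are finitely many cyclic $n$-roots. Finiteness fails for general $n$. We keep the strategy of playing algebra against transcendence, but compare dimensions instead.

One step in the upper bound resembles the idea of Jorgenson, Karlsson and Smajlović [11]. They compute a character-twisted kernel on a discrete circle both by the method of images and by spectral expansion, and then compare Taylor coefficients of the resulting rational resolvent. We do something similar for the coverings $\mathbb Z/n\to\mathbb Z/P$ and reduce the identity at a valuation. The image side shows that the reduced resolvent vanishes to high order, so the spectral side must have many poles.

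That last inference is the classical BCH argument of coding theory. The use of leading terms together with Chebotarev's theorem follows Haagerup [10]. Measuring dimension by valuations goes back to Bieri and Groves [3].

## 2. Quoted results, and the deduction of Theorem 1

We use four known results.

**(D) Diaz's theorem** ([6]; see also [14]). Call a tuple $(a_1,\dots,a_d)$ of complex numbers *Diophantine* if there are $C,\tau>0$ such that
$$\Big|\sum_\mu h_\mu a_\mu\Big|\ge C\big(\max_\mu|h_\mu|\big)^{-\tau}$$
for every nonzero integer vector $(h_\mu)$. If $(a_1,\dots,a_d)$ and $(b_1,\dots,b_l)$ are Diophantine and $d,l\ge2$, then the numbers $a_\mu$ and $e^{a_\mu b_\nu}$ generate a field of transcendence degree at least
$$\left\lfloor\frac{dl+d}{d+l}\right\rfloor .$$
The "technical hypothesis" in the cited sources is weaker than the Diophantine condition.

**(C) Chebotarev's theorem** (see [13]). For a prime $q$, every minor of $(e^{2\pi irs/q})_{r,s\in\mathbb Z/q}$ is nonzero. Hence, over any field containing $\overline{\mathbb Q}$, a vector with exactly $\sigma\ge1$ nonzero entries has at least $q+1-\sigma$ nonzero Fourier coefficients.

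**(R) Rado's theorem** [12], for algebraic independence. Let $X_1,\dots,X_s$ be finite subsets of an extension of a field $E$. Suppose that, for each $a$, the union of any $a$ members of this list has transcendence degree at least $a$ over $E$. Then there are $\xi_1\in X_1,\dots,\xi_s\in X_s$ that are algebraically independent over $E$.

**(V) Extension of valuations** (see [7, Chapters 2 and 3]). A real-valued valuation on a field $E$ extends to a real-valued valuation on any finitely generated extension of $E$. Its values on a given transcendence basis may be prescribed arbitrarily. (Take the Gauss extension, and then extend to the algebraic extension.)

**Proof that Theorem 2 implies Theorem 1.** Suppose that $n\ge5$ and that $C_n$ mixes uniformly at time $t$. Then $t\neq0$. Put $x_j=e^{it\lambda_j}$, and let $D$ be the transcendence degree of the field these numbers generate.

Assume first that $n\ne6$. Then $\beta=\lambda_1$ is algebraic of degree $d=\varphi(n)/2\ge2$. By Liouville's inequality, the tuples $(\beta^\mu)_{0\le\mu<d}$ and $(2it\beta^\nu)_{0\le\nu<d}$ are Diophantine. Since
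$$2\beta^s=\sum_{\nu=0}^s\binom s\nu\lambda_{s-2\nu},$$
each $e^{2it\beta^s}$ is a monomial in the $x_j$. So (D) gives
$$D\ge\left\lfloor\frac{d+1}2\right\rfloor\ge\frac{\varphi(n)}4. \tag{2}$$

Let $n$ be odd. We have $U(t)_{k,0}=\hat x_k/n$. Since $|x_j|=1$ and $x_{-j}=x_j$, we also have $\overline{\hat x_k}=\hat y_k$. Thus (1) holds for $\Phi(\lambda)=e^{it\lambda}$, and Theorem 2 contradicts (2).

For even $n$ we recall the argument of [8]. The cycle is bipartite, so each entry of $U(t)$ is real or purely imaginary. Hence the entries of $\sqrt n\,U(t)$ lie in $\{\pm1,\pm i\}$, and the eigenvalues $x_j$ are algebraic. This contradicts (2) if $n\ge8$. If $n=6$, the row sum $\sqrt6\,e^{2it}$ would be a Gaussian integer of norm 6, which is impossible. ∎

The rest of the paper proves Theorem 2.

## 3. Valuations and twisted resolvents

Fix $n$ and $\Phi$ as in Theorem 2. Write $\operatorname{td}$ for transcendence degree over $\overline{\mathbb Q}$, and put
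$$F=\overline{\mathbb Q}(x_0,\dots,x_{n-1}),\qquad D=\operatorname{td}F,\qquad \varepsilon=\varphi(n)/n.$$
Let $\omega$ be the number of distinct prime factors of $n$. The sequences $x,y,\hat x,\hat y$ are even and take values in $F^\times$. Replacing $\Phi$ by $1/\Phi$ exchanges $x$ and $y$, and preserves both $F$ and (1).

From now on, a *valuation* is real-valued and trivial on $\overline{\mathbb Q}^\times$. For a valuation $v$ on $F$, put
$$w_j=v(x_j),\qquad w^*_k=v(\hat x_k).$$
Both functions are even. We have $v(y_j)=-w_j$ and, by (1), $v(\hat y_k)=-w_k^*$.

For each prime $q\mid n$, the $\lambda_j$ sum to zero over every coset of the subgroup of order $q$. Therefore
$$\sum_{s=0}^{q-1}w_{j+sn/q}=0\qquad(j\in\mathbb Z/n,\ q\mid n\text{ prime}). \tag{3}$$

### 3.1. The two lists of values agree

**Lemma 3.** *For every valuation and every $\gamma\in\mathbb R$,*
$$\#\{j:w_j=\gamma\}=\#\{k:w^*_k=\gamma\}.$$

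*Proof.* We may assume that $\gamma=v(z)$ for some $z\in F^\times$. Let $\kappa\supseteq\overline{\mathbb Q}$ be the residue field. Extend the residue map from the valuation ring to a $\overline{\mathbb Q}$-linear map $\pi:F\to\kappa$. For $f\in F^\times$,
$$\pi(f)\,\pi(1/f)=\begin{cases}1,&v(f)=0,\\0,&v(f)\ne0,\end{cases}$$
because in the second case one of $f$ and $1/f$ lies in the maximal ideal.

Put $a_j=\pi(x_j/z)$ and $b_j=\pi(z/x_j)$. By linearity and (1),
$$\hat a_k=\pi(\hat x_k/z),\qquad \hat b_k=n\,\pi(z/\hat x_k).$$
Since $b$ is even, Parseval's identity reads $\sum_ja_jb_j=\frac1n\sum_k\hat a_k\hat b_k$. Its two sides are the two cardinalities in the statement, and $\kappa$ has characteristic zero. ∎

### 3.2. Two evaluations of a twisted kernel

Fix a factorization $n=Pm$. We call a residue class of indices $j$ modulo $P$ a *row*, and a residue class of indices $k$ modulo $m$ a *column*. A row has $m$ elements and a column has $P$ elements.

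For $r\in\mathbb Z/m$ and $u\in\mathbb Z$, define
$$Z_r(u)=\sum_{s=0}^{m-1}e^{2\pi irs/m}\,x_{u+sP}
=\frac1P\sum_{k\equiv r\ (m)}\hat x_k\,\zeta^{-ku}. \tag{4}$$
The two expressions agree because $\sum_{k\equiv r\,(m)}\zeta^{k(j-u)}$ equals $Pe^{2\pi irs/m}$ if $j=u+sP$, and vanishes if $j\not\equiv u\pmod P$.

We have $Z_r(u+P)=e^{-2\pi ir/m}Z_r(u)$, so $Z_r$ is a twisted kernel on the circle $\mathbb Z/P$. As in [11], the first expression in (4) is a sum over images and the second is a spectral expansion. Applying the resolvent of the shift by 2 gives
$$\sum_{\nu\ge0}Z_r(u+2\nu)\,T^\nu=\frac1P\sum_{k\equiv r\ (m)}\frac{\hat x_k\,\zeta^{-ku}}{1-\zeta^{-2k}T}. \tag{5}$$

For $\ell\ge0$, let $I_\ell\subseteq\mathbb Z/n$ be the union of the rows
$$1-\ell,\ 3-\ell,\ \dots,\ \ell-1\pmod P,$$
with $I_0=\varnothing$. Since $P$ is odd, these $\ell$ rows are distinct if $\ell\le P$, and they cover $\mathbb Z/n$ if $\ell\ge P$.

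**Lemma 4.** *Fix a valuation, a column, and $\ell\ge0$.*

1. *If the minimum of $w^*$ on the column is less than $w_j$ for every $j\in I_\ell$, then it is attained at least $\ell+1$ times in the column.*
2. *If the maximum of $w^*$ on the column is greater than $w_j$ for every $j\in I_\ell$, then it is attained at least $\ell+1$ times in the column.*

*Proof.* Suppose that the minimum equals $v(z)$ and is attained $\sigma$ times. Take $u=1-\ell$ in (5), divide by $z$, and reduce the coefficients to the residue field.

The right side becomes a sum of $\sigma$ nonzero simple fractions. Their poles are distinct because $n$ is odd. The sum is therefore a nonzero rational function with numerator of degree at most $\sigma-1$. By the first expression in (4), the first $\ell$ coefficients on the left reduce to zero. Hence $\ell\le\sigma-1$.

For the second statement, exchange $x$ and $y$. ∎

### 3.3. Two dimension counts

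**Lemma 5.** *For each $u$, the $x_j$ with $j\equiv\pm u\pmod P$ generate a field of transcendence degree at most $\varphi(m)$. If $m\ge3$, the $x_j$ with $j\in I_\ell$ generate a field of transcendence degree at most $\ell\varphi(m)/2$.*

*Proof.* Since $\Phi$ is a homomorphism, the transcendence degree of any set of the $x_j$ is at most the dimension of the $\mathbb Q$-span of the corresponding $\lambda_j$.

For $j\equiv\pm u$, the $\lambda_j$ lie in the image of $\zeta^u\mathbb Q(\zeta^P)$ under $z\mapsto z+\bar z$. This image has dimension at most $\varphi(m)$. For $j\equiv0$ they lie in $\mathbb Q(\zeta^P)\cap\mathbb R$, which has dimension $\varphi(m)/2$ when $m\ge3$. Finally, $I_\ell$ is the union of $\lfloor\ell/2\rfloor$ pairs of opposite rows, together with row $0$ if $\ell$ is odd. ∎

**Lemma 6.** *Let $W$ be a space of even real functions on $\mathbb Z/n$ that satisfy the relations (3) and vanish outside a set $\Omega$. Then*
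$$\dim W\le\frac\varepsilon2|\Omega|+2^{\omega-2}.$$

*Proof.* By (3), the Fourier transform of each $f\in W$ is supported on the units modulo $n$. So $W$ lies in the span of the orthonormal functions
$$j\mapsto\sqrt{2/n}\,\cos(2\pi jk/n),\qquad k\in(\mathbb Z/n)^\times/\{\pm1\}.$$
The orthogonal projection onto this span has $j$-th diagonal entry $(\varphi(n)+c_n(2j))/(2n)$, where $c_n(j)=\sum_{k\in(\mathbb Z/n)^\times}\zeta^{jk}$ is the Ramanujan sum. The diagonal entries of the projection onto $W$ are no larger, and they vanish outside $\Omega$. Taking the trace gives
$$\dim W\le\frac\varepsilon2|\Omega|+\frac1{2n}\sum_{j\in\Omega}c_n(2j).$$

If $j$ has additive order $d$, then $c_n(j)=\mu(d)\varphi(n)/\varphi(d)$, where $\mu$ is the Möbius function. Hence $\sum_j|c_n(j)|=2^\omega\varphi(n)$ and $\sum_jc_n(j)=0$. The positive values of $c_n$ therefore sum to $2^{\omega-1}\varphi(n)$. Since $j\mapsto2j$ is a bijection, the last term above is at most $\varepsilon\,2^{\omega-2}$. ∎

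## 4. A bound from one prime factor

**Proposition 7.** *Let $q$ be a prime factor of $n$, and put $P=n/q$ and $S=\varphi(n)/(q-1)$. If*
$$2(q+1)\lceil S/2\rceil>(q-1)(P+1), \tag{6}$$
*then $D<\varphi(n)/4$.*

*Proof.* Suppose that $D\ge\varphi(n)/4$. Take $m=q$ and $\ell=\lceil S/2\rceil-1$, so that $0\le\ell<S/2<P$. By Lemma 5, the field $\overline{\mathbb Q}(x_j:j\in I_\ell)$ has transcendence degree at most $\ell(q-1)/2<D$. By (V), there is a valuation for which $w$ vanishes on $I_\ell$ but is not identically zero.

After exchanging $x$ and $y$ if necessary, we may assume that
$$\min_jw_j=-B,\qquad\text{where }B=\max_j|w_j|>0.$$
We count the occurrences of $-B$ in $w$ and in $w^*$.

Each row has $q$ entries, which lie in $[-B,B]$ and sum to zero by (3). Since $q$ is odd, at most $(q-1)/2$ of them equal $-B$. The $\ell$ rows of $I_\ell$ contain none. Thus
$$\#\{j:w_j=-B\}\le(P-\ell)\,\frac{q-1}2. \tag{7}$$

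Choose $u$ with $w_u=-B$. The residues of $x_{u+sP}/x_u$, for $s\in\mathbb Z/q$, form a nonzero vector with at most $(q-1)/2$ nonzero entries. By (4), its Fourier coefficients are the residues of $Z_r(u)/x_u$. So (C) gives at least $(q+3)/2$ values of $r$ with $v(Z_r(u))=-B$.

For each such $r$, the spectral side of (4) shows that the minimum of $w^*$ on column $r$ is at most $-B$. By Lemma 3 it equals $-B$. By Lemma 4 it is attained at least $\ell+1$ times. Hence
$$\#\{k:w^*_k=-B\}\ge(\ell+1)\,\frac{q+3}2. \tag{8}$$

Lemma 3, (7) and (8) give $(q+3)(\ell+1)\le(q-1)(P-\ell)$. This is equivalent to $2(q+1)(\ell+1)\le(q-1)(P+1)$, which contradicts (6). ∎

## 5. A bound from all twists at once

When $n$ has many prime factors, we apply Lemma 4 to many columns at the same valuation, with a different $\ell$ for each column.

**Proposition 8.** *Let $n=Pm$, where $m=1$ is allowed, and put $R=m+1+2^{\omega-2}$. There are integers $h_r$, for $r\in\mathbb Z/m$, with $-1\le h_r<P/4$, such that for every integer $h\ge0$,*
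$$D-R\le h\,\varphi(m)+\frac\varepsilon2\sum_{r:\ h_r\ge h}(P-4h_r). \tag{9}$$

*Proof.* Call each set $\{r,-r\}\subseteq\mathbb Z/m$ a *class*. There are $M=(m+1)/2$ classes. To a class we attach the set of numbers $\hat x_k$ with $k\equiv r\pmod m$. Since $\hat x$ is even, $r$ and $-r$ give the same set. For a subfield $E\subseteq F$ and a set $J$ of classes, let $E(J)$ be obtained by adjoining to $E$ all numbers attached to the classes in $J$.

**Step 1: a tower of fields.** For $h\ge0$ put $F_h=\overline{\mathbb Q}(x_j:j\in I_{2h})$. Set $J_{-1}=\varnothing$. Recursively, choose $J_h$ to minimize
$$\operatorname{td}F_h(J)-2|J|$$
among all sets of classes $J\supseteq J_{h-1}$. Put $E_h=F_h(J_h)$.

The fields $E_h$ increase with $h$. Once $2h\ge P$ we have $F_h=F$, so $E_h=F$ and $J_h$ contains every class. Let $h_r$ be the largest $h\ge-1$ such that the class of $r$ is not in $J_h$.

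Comparing $J_0$ with $\varnothing$ gives $\operatorname{td}E_0-2|J_0|\le0$. For $h\ge1$, comparing $J_h$ with $J_{h-1}$ and using Lemma 5 gives
$$\operatorname{td}E_h-2|J_h|\le\varphi(m)+\operatorname{td}E_{h-1}-2|J_{h-1}|.$$
By induction,
$$\operatorname{td}E_h\le h\,\varphi(m)+2|J_h|. \tag{10}$$

Let $g\ge0$, and let $J$ be a set of classes disjoint from $J_g$. The minimality of $J_g$ gives
$$\operatorname{td}E_g(J)-\operatorname{td}E_g\ge2|J|.$$
Apply (R) to the sets attached to the classes in $J_{g+1}\setminus J_g$, listing each set twice. For each such class $\rho$ we obtain two attached numbers $\xi_\rho^-$ and $\xi_\rho^+$. All these numbers lie in $E_{g+1}$, and together they are algebraically independent over $E_g$.

**Step 2: a valuation.** Fix $h\ge0$. Start with the trivial valuation on $E_h$, and extend it up the tower as follows.

Suppose that $v$ has been defined on $E_g$, where $g\ge h$. Let $B_g$ be the maximum of $|v(x_j)|$ over $j\in I_{2g}$, with $B_0=0$. Complete the numbers $\xi^\pm_\rho$, for $\rho\in J_{g+1}\setminus J_g$, to a transcendence basis of $E_{g+1}$ over $E_g$. We choose the additional basis elements among the generators $x_j$ and $\hat x_k$ of $E_{g+1}$. By (V), we can extend $v$ to $E_{g+1}$ so that
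$$v(\xi^-_\rho)<-B_g,\qquad v(\xi^+_\rho)>B_g. \tag{11}$$

After finitely many steps, $v$ is defined on $F$. In all, we have prescribed $D-\operatorname{td}E_h$ values. Each was subject at most to lying in an open half-line, so we may take them to be linearly independent over $\mathbb Q$.

Let $\Gamma\subset\mathbb R$ be the $\mathbb Q$-span of the $w_j$. By Lemma 3 it contains every $w_k^*$, and hence every prescribed value. Therefore
$$\dim_{\mathbb Q}\Gamma\ge D-\operatorname{td}E_h. \tag{12}$$

**Step 3: repeated values.** If $h_r<h$, the numbers attached to the class of $r$ lie in $E_h$. So $w^*$ vanishes on column $r$.

If $h_r=g\ge h$, then by (11) both parts of Lemma 4 apply to column $r$ with $\ell=2g$. The minimum and the maximum of $w^*$ on this column are distinct, and each is attained at least $2h_r+1$ times. In particular $4h_r+2\le P$. Taking $h=0$ proves that $h_r<P/4$ for every $r$.

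Let $\Gamma_0\subseteq\Gamma$ be the $\mathbb Q$-span of these minima and maxima, over all $r$ with $h_r\ge h$. Opposite columns give the same values, so
$$\dim_{\mathbb Q}\Gamma_0\le2(M-|J_h|). \tag{13}$$
Put $\Omega=\{j:w_j\notin\Gamma_0\}$. By Lemma 3,
$$|\Omega|=\#\{k:w^*_k\notin\Gamma_0\}\le\sum_{r:\ h_r\ge h}(P-4h_r). \tag{14}$$

**Step 4: counting dimensions.** Let $L:\Gamma\to\mathbb Q$ be a linear map that vanishes on $\Gamma_0$. The function $j\mapsto L(w_j)$ is even, satisfies (3), and vanishes outside $\Omega$. It determines $L$, because the $w_j$ span $\Gamma$. Rational vectors that are independent over $\mathbb Q$ are independent over $\mathbb R$, so Lemma 6 gives
$$\dim_{\mathbb Q}\Gamma-\dim_{\mathbb Q}\Gamma_0\le\frac\varepsilon2|\Omega|+2^{\omega-2}.$$
Combining this with (10), (12) and (13), we obtain
$$D\le h\,\varphi(m)+2|J_h|+2(M-|J_h|)+\frac\varepsilon2|\Omega|+2^{\omega-2}.$$
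Since $2M=m+1$, inequality (9) follows from (14). ∎

## 6. Proof of Theorem 2

For any set of at most six primes $p\ge5$,
$$\prod_p\Big(1-\frac1p\Big)\ge\frac{4\cdot6\cdot10\cdot12\cdot16\cdot18}{5\cdot7\cdot11\cdot13\cdot17\cdot19}>0.513. \tag{15}$$
The following four cases cover every odd $n\ge3$.

### Case 1: $\omega\le2$

Apply Proposition 7 with $q$ the least prime factor of $n$.

If $n$ is a power of $q$, then $S=P$ is odd. So $2\lceil S/2\rceil=P+1$, and (6) holds.

Otherwise let $p>q$ be the other prime factor. Then $S=P(p-1)/p$ and $P\ge p$, so
$$\frac S{P+1}\ge\frac{p-1}{p+1}>\frac{q-1}{q+1}.$$
Again (6) holds.

### Case 2: $3\mid n$ and $3\le\omega\le7$

Apply Proposition 7 with $q=3$. It suffices to show that $2S-P>1$. Here $S/P$ is the product of $1-1/p$ over the prime factors $p\ge5$ of $n$.

If $\omega=3$, then $S/P\ge24/35$ and $P\ge35$, so $2S-P\ge13$. If $4\le\omega\le7$, then $P\ge385$, and (15) gives $2S-P>0.026\cdot385>1$.

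### Case 3: $3\nmid n$ and $3\le\omega\le6$

Apply Proposition 8 with $m=1$ and $P=n$. Then $R=2+2^{\omega-2}$, and there is a single integer $h_0$.

Taking $h=h_0+1$ in (9) gives $D-R\le h_0+1$. If $h_0=-1$, this says $D\le R$. If $h_0\ge0$, taking $h=0$ gives
$$D-R\le\frac{\varphi(n)}2-2\varepsilon h_0\le\frac{\varphi(n)}2-2\varepsilon(D-R-1).$$
In either case,
$$D<\frac{\varphi(n)}{2+4\varepsilon}+3+2^{\omega-2}.$$

If $\omega=3$, then $\varepsilon\ge48/77$, so $1/(2+4\varepsilon)<0.223$. Also $\varphi(n)\ge240$, so $3+2^{\omega-2}=5<0.027\,\varphi(n)$.

If $4\le\omega\le6$, then $1/(2+4\varepsilon)<0.247$ by (15). Also $\varphi(n)\ge2880\cdot16^{\omega-4}$, so $3+2^{\omega-2}<0.003\,\varphi(n)$.

In both cases $D<\varphi(n)/4$.

### Case 4: $n$ has at least seven distinct prime factors greater than 3

Let $p_1<p_2<p_3$ be the three largest prime factors of $n$. They are at least $17$, $19$ and $23$ respectively. Let $m$ be the product of the other distinct prime factors, and let $P=n/m$. Put
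$$c=\frac{P\varphi(m)}{\varphi(n)}=\prod_{\nu=1}^3\frac{p_\nu}{p_\nu-1}\le\frac{17\cdot19\cdot23}{16\cdot18\cdot22}<1.175.$$
Then $\varepsilon=\varphi(m)/(cm)$. Apply Proposition 8, and set $H=\lfloor(D-R)/\varphi(m)\rfloor$. We claim that
$$H\le\frac{P+4}4\,\big(1-e^{-2/c}\big). \tag{16}$$

We may assume that $H\ge1$. For $0\le h<H$, inequality (9) gives
$$2c\,(H-h)\le\frac1m\sum_{r:\ h_r\ge h}(P-4h_r). \tag{17}$$
The case $h=H-1$ shows that $h_r\ge H-1$ for some $r$. Hence $P-4(H-1)>0$, and we can define positive weights $\alpha_0,\dots,\alpha_{H-1}$ by
$$\alpha_0+\dots+\alpha_g=\frac1{P-4g}\qquad(0\le g<H).$$

Multiply (17) by $\alpha_h$ and sum over $h$. The left side becomes $2c\sum_{g=0}^{H-1}1/(P-4g)$. On the right, each $r$ with $h_r\ge0$ contributes
$$\frac1m\cdot\frac{P-4h_r}{P-4\min(h_r,H-1)}\le\frac1m,$$
and the other $r$ contribute nothing. Therefore
$$\frac1{2c}\ \ge\ \sum_{g=0}^{H-1}\frac1{P-4g}\ \ge\ \int_{-1}^{H-1}\frac{ds}{P-4s}\ =\ \frac14\log\frac{P+4}{P+4-4H}.$$
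This proves (16).

Since $D<R+(H+1)\varphi(m)$, it follows that
$$D<\frac{\varphi(n)}4\,c\,\big(1-e^{-2/c}\big)+2\varphi(m)+R. \tag{18}$$
The function $c(1-e^{-2/c})=\int_0^2e^{-s/c}\,ds$ is increasing in $c$, and it is less than $0.961$ at $c=1.175$.

It remains to bound the last two terms of (18). Since $m$ is a product of $\omega-3$ primes, we have $2^{\omega-2}\le2m$, and so $2\varphi(m)+R\le6m$. Every prime factor of $m$ lies between $3$ and $p_1-1$, so
$$\frac{\varphi(m)}m\ge\prod_{s=3}^{p_1-1}\Big(1-\frac1s\Big)=\frac2{p_1-1}.$$
Consequently
$$\varphi(n)\ge\varphi(m)(p_1-1)(p_2-1)(p_3-1)\ge2\cdot18\cdot22\,m=792\,m.$$
Now (18) gives
$$D<\Big(\frac{0.961}4+\frac6{792}\Big)\varphi(n)<0.248\,\varphi(n)<\frac{\varphi(n)}4.$$

This completes the proof of Theorem 2, and hence of Theorem 1. ∎
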